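# Online convex covering: count only the last half of the passes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Huang and Kang proved that online covering with a convex degree-$\tau$ polynomial cost with non-negative coefficients admits competitive ratio $O(\tau\log n)^\tau$ if the polynomial is homogeneous, and $O(\tau\log N)^\tau$ if it has $N$ monomials. We give a one-page proof of both bounds, without assuming homogeneity. It uses no differential equation, convex conjugate, surrogate objective or dual update. The algorithm spends a small fixed amount on every variable in every pass. Hence the total spent on a variable grows by a factor of at most $6n$ during the last half of the run, and the theorem follows by taking logarithms.

## 1. The theorem and its history

A cost function $f:\mathbb R_+^n\to\mathbb R_+$ is given in advance. Constraints $a\cdot x\ge1$, with $a\in\mathbb R_+^n\setminus\{0\}$, arrive one at a time. The algorithm must satisfy each on arrival, and may only increase the coordinates of $x$. It is *$\alpha$-competitive* if, after each arrival has been processed, $f(x)\le\alpha f(x^*)$ for every $x^*\ge0$ satisfying the constraints seen so far.

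For $\tau\ge1$, call $f$ *$\tau$-admissible* if it is convex and differentiable, $f(0)=0$, each partial derivative is non-negative and non-decreasing in every variable, and

$$x\cdot\nabla f(x)\le\tau f(x)\qquad(x\ge0).\tag{1}$$

By (1), the function $c\mapsto c^{-\tau}f(cx)$ has non-positive derivative, so

$$f(cx)\le c^\tau f(x)\qquad(c\ge1).\tag{2}$$

A convex polynomial of degree at most $\tau$ with non-negative coefficients and no constant term is $\tau$-admissible: the conditions other than convexity hold monomial by monomial. Adding a non-negative constant to $f$ can only improve the competitive ratio.

**Theorem 1.** *For every $\tau$-admissible $f$ there is a deterministic online covering algorithm with competitive ratio*

$$\bigl(4\tau\log_2(6n)\bigr)^\tau .$$

*If $f$ is a sum of $N$ monomials with non-negative coefficients, then $n$ may be replaced by $\min(n,N)$.*

This contains both parts of the main theorem of Chan, Huang and Kang [6, Theorem 1.1].

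### Previous results and proofs

For linear costs, Buchbinder and Naor [5] obtained ratio $O(\log n)$ using phases that guess and double the optimum. Gupta and Nagarajan [8] obtained $O(\log d)$, where $d$ bounds the number of non-zero entries in a constraint. For convex costs, Azar, Cohen and Panigrahi [2] gave a bound that depends on the sizes of the entries. They also proved a deterministic lower bound of $\Omega(\tau\log n)^\tau$ for $n$ large in terms of $\tau$.

The main difficulty is to make the ratio independent of the entries. I know two ways in which this has been done for convex polynomials.

* **Changing the objective.** The proof in [6] runs a continuous primal–dual algorithm on a more convex surrogate for $f$. The two parts of the theorem use different surrogates. One needs a Hessian argument and estimates on the coefficients. The other may be non-convex and needs a comparison of conjugates.

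* **Decreasing the dual variables.** Buchbinder, Chen, Gupta, Nagarajan and Naor [3] use the flow $\dot x_i=(a_ix_i+1/d)/\partial_i f(x)$. Alongside it they run a dual process that lowers earlier dual variables whenever a dual constraint is tight. They prove an exponential lower bound on $x_i$ over subsets of past constraints, use it to bound the loss from these decreases, and finish with Fenchel duality.

The second is the simplest earlier proof I know. The merged paper [1] of the three groups gives the best known bound, $O(\tau\log d)^\tau$ for all admissible $f$. Later extensions [7, 10, 11] build on its primal–dual analysis. Recently, Kesselheim, Molinaro, Patton and Singla [9] gave short non-constructive proofs through the minimax theorem and martingale inequalities. Their covering results concern set cover, that is, $0/1$ constraints, with norm objectives.

### What is new

The contribution is the proof, together with the discrete algorithm that makes it possible. The asymptotic bounds are known.

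The amount $a_ix_i+1/n$ in our update is adapted from [3]. We spend it on *all* variables, including those absent from the current constraint. We then track the money spent on each variable and ignore the first half of the run. These choices replace the surrogates of [6] and the dual process of [3]. Ignoring an initial segment is reminiscent of the phases in [5] and of suffix averaging in stochastic optimization [12]. Here it happens only in the analysis.

Section 2 is the entire proof of Theorem 1, and uses no result from the literature. Two supplements recover the $O(\tau\log d)^\tau$ bound of [1] (Section 3) and the companion packing theorem of [6] (Section 4). As in [6], we compute with real numbers and make no claim about running time.

## 2. Proof of Theorem 1

### Two normalizations

*Free variables.* Let $e_i$ be the $i$th unit vector. If $f(e_i)=0$, then $f(te_i)=0$ for all $t\ge0$ by (2) and monotonicity. Convexity then gives $f(x+te_i)\le\frac12f(2x)$. A bounded non-decreasing convex function of $t\ge0$ is constant, so $f$ does not depend on $x_i$. We satisfy any constraint involving such a variable at no cost, and discard these variables and constraints.

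Let $n$ now count the remaining variables. Each has $f(e_i)>0$. For a polynomial, this means that a pure power of $x_i$ is one of its monomials. Thus $n\le N$, and it suffices to prove the first assertion of the theorem.

*Scale.* Let $a$ be the first remaining constraint. Every feasible point has a coordinate of size at least $1/\|a\|_1$. It therefore costs at least $\min_i f(e_i/\|a\|_1)$, which is positive by (2) and monotonicity. When $a$ arrives, multiply $f$ by a constant so that **every feasible point costs at least $4n$**.

### The algorithm

To *spend $\sigma$ on variable $i$* means to increase $x_i$ until $f$ has risen by exactly $\sigma$. This is always possible, because $f$ is continuous and $f(x+te_i)\ge tf(e_i)$ for $t\ge1$.

> Start at $x=0$. While the current constraint has $a\cdot x<1$, perform a **pass**: for $i=1,\dots,n$ in turn, spend $a_ix_i+1/n$ on variable $i$.

Here $x_i$ denotes the value at the start of the pass. A pass costs $a\cdot x+1$, which lies in $[1,2)$.

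### The analysis

Consider the first $T$ passes, counted across all constraints, for any $T\ge2n$. Let $x(t)$ be the point after $t$ passes, and let $a(t)$ be the constraint used in pass $t+1$. Put $X=x(T)$ and $G=\nabla f(X)$. Let $x^*$ satisfy all constraints seen so far.

Let $s_i(t)$ be the total spent on variable $i$ in the first $t$ passes. For $t\le T$,

$$\frac tn\le s_i(t)\le 2t\qquad\text{and}\qquad s_i(t)\le G_i\,x_i(t).\tag{3}$$

The last inequality holds because the marginal price $\partial_if$ has never exceeded $G_i$. In particular, $G_i>0$.

Fix $i$ and $n\le t<T$, and put $r=a_i(t)/G_i$. By (3),

$$r\,s_i(t)\le a_i(t)\,x_i(t).$$

The right side is less than $1$ and $s_i(t)\ge1$, so $r<1$. The right side is also at most the amount spent on $i$ in the next pass. Since $1+r\ge2^r$ on $[0,1]$, we get

$$s_i(t+1)\ge(1+r)\,s_i(t)\ge2^{a_i(t)/G_i}\,s_i(t).$$

Let $h=\lfloor T/2\rfloor$, so that $h\ge n$ and $h\ge T/3$. Multiply these inequalities over $h\le t<T$ and take logarithms:

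$$\sum_{t=h}^{T-1}a_i(t)\;\le\;G_i\log_2\frac{s_i(T)}{s_i(h)}\;\le\;G_i\log_2\frac{2T}{h/n}\;\le\;G_i\log_2(6n).\tag{4}$$

Now multiply (4) by $x_i^*$ and sum over $i$. Since $a(t)\cdot x^*\ge1$ for every $t$, this gives $T/2\le\log_2(6n)\,G\cdot x^*$. With $K=4\log_2(6n)$, it follows that

$$f(X)\le2T\le K\,G\cdot x^*.\tag{5}$$

A convex function lies above its tangent plane at $X$. Hence, by (5) and (1),

$$f(\tau Kx^*)\;\ge\;f(X)+\tau K\,G\cdot x^*-G\cdot X\;\ge\;f(X)+\tau f(X)-\tau f(X)\;=\;f(X).\tag{6}$$

By (2), $f(X)\le(\tau K)^\tau f(x^*)$.

Since $T\le f(X)$, this inequality bounds the number of passes, so every while-loop terminates. When a loop terminates, the current point is feasible and costs at least $4n$. At least $2n$ passes have therefore been made, and the inequality applies to that point. This proves Theorem 1. $\blacksquare$

## 3. Supplement: sparse constraints

Discrete spending also gives the sharper bound of [1], by a slightly different count. The quantity $w_i$ below is similar in spirit to the shifted-entropy potentials used, for example, in [4].

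**Theorem 2.** *Suppose that $f$ is $\tau$-admissible and every constraint has at most $d$ non-zero entries, where $d$ is known. Put $L=\lceil\log_2(d+1)\rceil$. There is a deterministic $(5\tau L)^\tau$-competitive algorithm.*

**Proof.** Normalize as in Section 2. In each pass, spend $a_ix_i+1/d$ on each variable with $a_i>0$, and nothing on the others. A pass costs between $1/d$ and $2$. Consider any $T\ge1$ initial passes, define $X$, $G$ and $x^*$ as before, and put $u=2x^*$.

In a pass that starts at $x$ and uses constraint $a$, call $i$ *active* if $a_i>0$ and $x_i<u_i$. Give each active $i$ a *credit* of $m_i=\min(1,a_iu_i)$. Since

$$\sum_{i\text{ active}}a_iu_i\ge a\cdot u-a\cdot x>1,$$

each pass awards total credit at least $1$.

Fix a variable $i$ that is active in some pass, so that $u_i>0$ and $G_i>0$. Put $w_i=1+dx_i/u_i$. This quantity never decreases, and it lies in $[1,d+1)$ at the start of any pass in which $i$ is active. Such a pass raises $x_i$ by at least $(a_ix_i+1/d)/G_i$. It therefore raises $w_i$ by at least

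$$\frac{1+d\,a_ix_i}{G_iu_i}\;\ge\;\frac{m_iw_i}{G_iu_i}.\tag{7}$$

For $j=0,\dots,L-1$, consider the passes in which $i$ is active and $w_i$ starts in $[2^j,2^{j+1})$. Excluding the last one, they raise $w_i$ by less than $2^j$ in total. By (7), they award $i$ total credit at most $G_iu_i$. The last one awards at most $1$.

Summing over $j$ and $i$ gives $T\le L(G\cdot u+n)$, and hence

$$f(X)\le2T\le4L\,G\cdot x^*+2Ln.$$

The calculation (6), with $K=4L$, now yields $f(X)\le f(4\tau Lx^*)+2\tau Ln$. Since $4n\le f(x^*)$,

$$f(X)\le\bigl((4\tau L)^\tau+\tau L/2\bigr)f(x^*)\le(5\tau L)^\tau f(x^*).$$

Termination follows from $T\le d\,f(X)$. $\blacksquare$

## 4. Supplement: packing

For completeness we prove the other headline result of [6], its Theorem 1.3. The algorithm and the underlying estimates in this section are those of [6]. We only restate them as a greedy argument without conjugates.

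Vectors $a_k\in\mathbb R_+^n$ arrive online. On seeing $a_k$, the algorithm irrevocably chooses $y_k\ge0$. It aims to maximize $\sum_ky_k-g(\sum_ky_ka_k)$. As in [6], we assume that $g(0)=0$ and that the offline optimum $\mathrm{OPT}$ is finite.

**Theorem 3.** *If $g$ is a convex polynomial with non-negative coefficients and degree at most $\tau$, there is a deterministic online algorithm with value at least $\mathrm{OPT}/(4\tau)$.*

**Proof.** Write $g(z)=c\cdot z+q(z)$, where every monomial of $q$ has degree at least $2$. Then $q$ is $\tau$-admissible and $q(2z)\ge4q(z)$. With $b_k=1-c\cdot a_k$, the objective is $\sum_kb_ky_k-q(\sum_ky_ka_k)$.

Put $z_k=\sum_{j\le k}y_ja_j$, and choose $y_k$ to maximize

$$\varphi_k(y)=b_ky-\tfrac12q(2z_{k-1}+2ya_k)\qquad(y\ge0).$$

The maximum exists because $\varphi_k$ is a polynomial and $\varphi_k(y)\le b_ky-q(ya_k)\le\mathrm{OPT}$ for $y\ge0$.

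Let $Z$ be the final $z_k$, and put $Q=q(2Z)$ and $G=\nabla q(2Z)$. Summing the inequalities $\varphi_k(y_k)\ge\varphi_k(0)$ gives $\sum_kb_ky_k\ge Q/2$. Since $q(Z)\le Q/4$, the algorithm's value is at least $Q/4$.

Also $\varphi_k'(y_k)\le0$, so $b_k\le a_k\cdot\nabla q(2z_k)\le a_k\cdot G$. Take any $y^*\ge0$ and put $z^*=\sum_ky_k^*a_k$. Convexity and (1) give

$$\sum_kb_ky_k^*-q(z^*)\;\le\;G\cdot z^*-q(z^*)\;\le\;G\cdot(2Z)-Q\;\le\;(\tau-1)Q.$$

Thus $\mathrm{OPT}\le\tau Q$, and the theorem follows. $\blacksquare$
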